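\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}

\title{An approximation scheme for the online feasibility of sporadic real-time multiprocessor task systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that a nearly optimal online scheduler for a system of constrained-deadline sporadic tasks on $m$ identical processors can be computed in polynomial time. Given $\eps>0$, our algorithm builds a scheduler that meets all deadlines at a speed within a factor $1+\eps$ of the least speed at which any online scheduler does so. It runs in time $2^{\poly(1/\eps)}$ times a fixed polynomial in the input size, with $m$ part of the input. Previously, optimal schedulers could be constructed only in exponential time, and polynomial-time tests lost a factor $2-1/m+\eps$. The result holds for both integer and real release times.
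\end{abstract}

\section{Introduction}

A hard real-time system is certified before it is deployed, but it is scheduled while it runs, by an algorithm that cannot see the future. Its designer needs to know how much hardware such an algorithm requires, and needs the algorithm itself.

We study this problem for \emph{sporadic tasks}. A task $(C_i,D_i,P_i)$ releases jobs at times unknown in advance and at least $P_i$ apart. Each job needs up to $C_i$ units of processing within $D_i$ time units of its release. Deadlines are \emph{constrained}, meaning that $D_i\le P_i$. Jobs run on $m$ identical processors and may be preempted and migrated. For a given system $\T$ of such tasks there are three questions:
\begin{itemize}
\item \emph{Online feasibility}: does some online scheduler meet all deadlines, however the tasks release their jobs?
\item \emph{Online speed}: what is the least processor speed $s^*(\T,m)$ at which such a scheduler exists?
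\item \emph{Synthesis}: can a scheduler that works at this speed be constructed efficiently?
\end{itemize}

\paragraph{Previous work.}
On one processor, Earliest Deadline First (EDF) is optimal \cite{Der}, although deciding whether it succeeds is strongly coNP-complete \cite{EY}. On several processors, there are systems that a clairvoyant scheduler can handle and no online scheduler can \cite{FGB}. The analysis of sporadic systems on multiprocessors is prominent among the open problems collected by Baruah and Pruhs \cite{BP}.

Bonifaci and Marchetti-Spaccamela \cite{BM}, whose paper is our starting point, gave the first exact algorithms. They model online feasibility as a game between the tasks and the scheduler. Solving the game decides the problem and yields an optimal scheduler, in exponential time. They ask whether their bounds can be improved. Geeraerts, Goossens and Nguyen \cite{GGN} made the game faster to solve in practice, but its size remains exponential.

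Efficient algorithms have relied on extra speed. EDF at speed $2-1/m$ schedules every job collection that is feasible at unit speed \cite{PSTW}. Other rules need speed $2-2/(m+1)$ \cite{LT}, and speed $e/(e-1)$ is reported in \cite{AGM}. These guarantees presuppose feasibility and do not test it. Bonifaci, Marchetti-Spaccamela and Stiller \cite{BMS} gave a polynomial-time test that either proves a system infeasible or proves that EDF schedules it at speed $2-1/m+\eps$. To our knowledge this is the best published polynomial-time approximation of $s^*$. All these results compare with a clairvoyant scheduler, which in general cannot be matched online.

The competitive-ratio approximation schemes of G\"unther et al.\ \cite{GMMW} are close to our work in spirit. They compute nearly optimal online algorithms for certain fixed scheduling problems. In our setting the online problem, namely $\T$, is itself the input.

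\paragraph{Our results.}
We answer all three questions up to an arbitrarily small error in speed. In time $2^{\poly(1/\eps)}\poly(|\T|)$ we compute a number $s$ with
\[
s^*(\T,m)\le s\le(1+\eps)\,s^*(\T,m),
\]
together with an online scheduler that meets all deadlines at speed $s$ (Theorem~\ref{thm:main}). In particular, we either prove that $\T$ is not online feasible or schedule it at speed $1+\eps$. Nothing is assumed about the number of processors or about the ratios between task parameters. The same holds when jobs can be released at real times (Theorem~\ref{thm:real}).

The main difficulty is that deadlines can lie on unboundedly many time scales. All of them interact, so we cannot afford a constant error on each. The proof has two parts.

First we show that, up to a factor $1+\eps$ in speed, online scheduling on $m$ processors reduces to online scheduling on $\poly(1/\eps)$ processors (Lemma~\ref{lem:light} and Theorem~\ref{thm:reduce}). The key fact is that tasks which are few on every scale act together like a steady load.

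Then we replace the exponential game of \cite{BM} by a sequence of small games, one for each cluster of scales. In these games the scheduler chooses \emph{weights} for its jobs rather than an allocation. All smaller scales are summarized by the weighted service that they are guaranteed to leave over. The error that a cluster passes on is proportional to the fraction of time in which it has jobs, and these fractions have a bounded sum.

We use several known tools: linear grouping \cite{FL}, shifting \cite{HM}, and the interval argument for EDF \cite{PSTW,BMS}. To show that choosing weights loses almost nothing, we let the scheduler track a simulated one by exponential weights \cite{AHK}. This follows the ideas of approachability \cite{Bla} and of control with a guide \cite{KS}.

\paragraph{Organization.}
Section~\ref{sec:def} fixes the model. Section~\ref{sec:alg} develops the approximation scheme, Section~\ref{sec:real} extends it to real release times, and Section~\ref{sec:concl} lists open questions. Two technical proofs are in the Appendix.

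\section{Definitions}\label{sec:def}

Logarithms are to base 2, and $z^+=\max(z,0)$. A \emph{dyadic range} is an interval $[2^l,2^{l+1})$ with $l$ an integer.

A \emph{task system} $\T$ has $n$ tasks $(C_i,D_i,P_i)$ with positive integer parameters and $D_i\le P_i$. Its binary encoding has length $|\T|$, and we may assume $m\le n$. A \emph{job sequence} lists the release times of each task. Until Section~\ref{sec:real} these are nonnegative integers. The sequence is \emph{legal} if consecutive releases of task $i$ are at least $P_i$ apart. A job of task $i$ released at time $r$ has the \emph{window} $[r,r+D_i)$. We let every job require exactly $C_i$ units, since a shorter job can leave part of its allocation unused.

A \emph{schedule} gives task $i$ a \emph{rate} $x_i(t)\in[0,1]$ at each real time $t\ge0$. The rate is zero outside the windows of $i$, and $\sum_i x_i(t)\le m$. The \emph{service} of a job is the integral of the rate over its window. A \emph{scheduler} is a deterministic algorithm that fixes the rates in each \emph{slot} $[t,t+1)$, $t$ an integer, knowing only the releases up to time $t$. Rates can always be replaced by their averages over each slot. This gives the continuous schedules of \cite{BM}, which the wrap-around rule \cite{McN} realizes on $m$ processors.

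A scheduler is \emph{correct at speed $s$} if, on every legal sequence, every job of task $i$ gets service at least $C_i/s$. The \emph{online speed} $s^*(\T,m)$ is the infimum of the speeds at which a correct scheduler exists. If $\T$ is online feasible in the sense of \cite{BM}, then $s^*(\T,m)\le1$.

It is convenient to generalize the model. In a \emph{weighted system}, task $i$ has a rational \emph{width} $w_i\in(0,1]$, and a rational \emph{demand} $c_i\in(0,D_i]$ in place of $C_i$. Its \emph{density} is $\rho_i=c_i/D_i$. The rates must satisfy $\sum_i w_ix_i(t)\le1$, and we call this sum the \emph{capacity} used. A system on $m$ processors is the case in which all widths are $1/m$. A scheduler has \emph{loss} $\lambda$ if, on every legal sequence, every job of task $i$ gets service at least $c_i-\lambda D_i$.

\begin{remark}\label{rem:convex}
An average of schedulers is a scheduler. Also, if a rule for choosing rates has loss $\lambda$ but uses capacity $1+\gamma$, then dividing its rates by $1+\gamma$ gives a scheduler of loss $\lambda+\gamma$.
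\end{remark}

\section{Algorithms for online feasibility analysis}\label{sec:alg}

\subsection{Tasks of low density}

Loss is an additive error. To turn it into an error in speed, we need densities bounded away from zero. Let $\T$ be a weighted system and $0<\eps\le1/8$. Call a task \emph{light} if $\rho_i<\eps^2$. Form $\T^\eps$ by giving each light task density $\eps^2$ and width $w_i\rho_i/\eps^2$, and then dividing all demands by $1+4\eps$.

\begin{lemma}\label{lem:light}
(a) If $\T$ has a scheduler of loss $0$, then so does $\T^\eps$.

(b) A scheduler of loss $\lambda$ for $\T^\eps$ yields a scheduler for $\T$ that gives every job of task $i$ service at least $(1-4\eps-\lambda/\eps^2)c_i$.
\end{lemma}
\begin{proof}
Part (a) is proved in Appendix~\ref{app:light}. For (b), let $c'_i\ge\eps^2D_i$ be the demand before the division by $1+4\eps$. Each job gets at least $c_i'/(1+4\eps)-\lambda D_i\ge(1-4\eps-\lambda/\eps^2)c'_i$. Multiply the rate of each light task by $\rho_i/\eps^2$ and restore its width. The capacity used does not change.
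\qed
\end{proof}

\subsection{Reducing the number of processors}\label{sec:reduce}

From now on $N\ge64$ is a power of two and $\theta=1/N$. Let $\D$ be the set of positive integers $D$ that are integer multiples of $\theta2^{\lfloor\log D\rfloor}$. Each dyadic range contains at most $N$ elements of $\D$. Rounding a positive integer $D$ down to $\D$ decreases it by at most $\theta D$.

We will bundle similar tasks into tasks of one common width. What is left over is narrow on each scale, but there are too many scales to ignore it. The following lemma, proved in Appendix~\ref{app:thin}, says that such tasks rarely exceed their average width by much.

\begin{lemma}\label{lem:thin}
Consider tasks with $\sum_l w_lD_l/P_l\le U$ and with $\sum_{l:D_l\le z}w_lD_l\le\kappa z$ for all $z>0$. Fix a legal job sequence, and let $\chi_l$ be the indicator function of the windows of task $l$. Then every interval $I$ of length $L\ge\max_lD_l$ satisfies
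\[
\int_I\Big(\Big(\sum_l w_l\chi_l(t)-U\Big)^{\!+}\Big)^2dt\le\kappa(4U+5\kappa)L .
\]
\end{lemma}

Let $\T$ be a weighted system with $n$ tasks. Put $\alpha=\theta^2$, $b=\theta^7$ and $\beta=\theta^8$. We construct a system $\T'$ in which all widths equal $\beta$.

\paragraph{Rounding.}
Round each density down to a multiple of $\theta$ and each deadline down to $\D$. Delete the tasks whose rounded density is at most $4\theta$, and call the result $\bar\T$. Truncating windows turns a scheduler of loss $0$ for $\T$ into one of loss $2\theta$ for $\bar\T$. Conversely, a scheduler of loss $\lambda\ge3\theta$ for $\bar\T$ has loss $\lambda+2\theta$ for $\T$.

\paragraph{Classes.}
A \emph{class} consists of the tasks of $\bar\T$ with a given density $\rho$ and deadline $D$. Lay out its tasks along an interval $[0,W)$ of \emph{positions}, in order of nondecreasing period, so that task $i$ occupies a half-open interval of length $w_i$. Let $P(\xi)$ be the period of the task at position $\xi$, with $P(\xi)=\infty$ for $\xi\ge W$. The \emph{activity} of a set of positions is the integral of $D/P(\xi)$ over it. Positions below $b$ are \emph{thin}. The thin positions of a task, if it has any, form its \emph{thin piece}.

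\paragraph{Groups.}
For each density $\rho$, go through its classes by increasing deadline and split them into \emph{groups} $K_1,K_2,\ldots$. A group is closed as soon as its thin positions have activity at least $\alpha$. Thus this activity is at most $\alpha+b\le(1+\theta)\alpha$ in every group, and at least $\alpha$ in every group but the last.

For $g\ge3$, let $\Lambda_g$ be the least power of two that is at least $N$ times the largest deadline in $K_{g-2}$. The classes of density $\rho$ with deadlines in one dyadic range have thin width at most $Nb=\theta^6$. So the deadlines of $K_{g-1}$ meet at least $N^4$ dyadic ranges. It follows that
\begin{equation}\label{eq:gap}
D\le\theta\Lambda_g\ \text{ for deadlines $D$ in }K_{g-2},\qquad \Lambda_g\le\theta D\ \text{ for deadlines $D$ in }K_g.
\end{equation}

\paragraph{The system $\T'$.}
It has two kinds of tasks, all of width $\beta$.
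\begin{enumerate}
\item For each class $(\rho,D)$ and each integer $l\ge N$ with $l\beta<W$, there is a \emph{carrier} $l$ with density $\rho-4\theta$, deadline $D$ and period $P(l\beta)$.
\item For each group $K_g$ of density $\rho$ with $g\ge3$, there are $\alpha/\beta$ \emph{servers} with density $\rho-4\theta$ and with deadline and period $\Lambda_g$.
\end{enumerate}
So $\T'$ is a system of at most $2nN^8$ tasks on $N^8$ processors. Its deadlines are in $\D$ and its densities are at least $\theta$.

\begin{theorem}\label{thm:reduce}
(a) If $\T$ has a scheduler of loss $0$, then so does $\T'$.

(b) A scheduler of loss $\lambda\ge0$ for $\T'$ yields one of loss $\lambda+14\theta$ for $\T$. It runs at most $n+1$ copies of the former, with polynomial overhead.
\end{theorem}
\begin{proof}
(a) Let $A$ be a scheduler of loss $2\theta$ for $\bar\T$. We give roles to some positions. The positions in $[(l-1)\beta,l\beta)$ \emph{imitate} carrier $l$ of their class, if it exists. For a group $K_g$ with $g\ge3$, the positions in $[0,b-\beta)$ of the classes of $K_{g-2}$ form the \emph{core} of $K_g$. No position has two roles, because $b=N\beta$. Since $1/P(\xi)$ is nonincreasing, the core has activity $U_g\ge(1-\theta)\alpha$.

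Given a legal sequence for $\T'$, we define a random legal sequence for $\bar\T$. Each task $i$ independently draws a uniform position $\xi_i$ from its interval.
\begin{itemize}
\item If $\xi_i$ imitates carrier $l$, then $i$ copies the releases of that carrier. This is legal since $P(\xi_i)\le P(l\beta)$.
\item If $\xi_i$ is in a core, then $i$ is released every $P_i$ time units, starting at a uniformly random time in $\{0,\ldots,P_i-1\}$.
\item Otherwise $i$ is never released.
\end{itemize}
For a position $\xi$ of task $i$, let $x_\xi(t)$ be the expected rate that $A$ gives to $i$, conditioned on $\xi_i=\xi$. These rates are determined online, and their integral over all positions is at most 1.

Give each carrier the average of $x_\xi(t)$ over the positions that imitate it. Each of its jobs gets at least $(\rho-2\theta)D$.

Give each server of $K_g$, during its windows, the rate $U_g^{-1}\int_{\text{core}}x_\xi(t)\,d\xi$. This is at most 1, because $x_\xi(t)\le D/P(\xi)$ on the core. By \eqref{eq:gap}, a server window contains in expectation at least $(1-\theta)\Lambda_g/P(\xi)$ whole windows of the task at a core position $\xi$. Hence each server job gets at least $(\rho-2\theta)(1-\theta)\Lambda_g\ge(\rho-3\theta)\Lambda_g$.

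The servers of $K_g$ have total width $\alpha\le U_g/(1-\theta)$, so the capacity used is at most $1/(1-\theta)$. Multiplying all rates by $1-\theta$ gives a scheduler of loss $0$ for $\T'$.

(b) Let $B$ be the scheduler for $\T'$. We give a rate to every position, and give each task of $\bar\T$ the average rate of its positions.

For $v\in[0,\beta)$, \emph{scenario $v$} is the following job sequence for $\T'$. Carrier $l$ copies the releases of the task at position $l\beta+v$ of its class, if there is one. Each server is released at all multiples of its period. This sequence is legal, and there are at most $n+1$ distinct scenarios. We run $B$ on all of them. Position $l\beta+v$ gets the rate of carrier $l$ in scenario $v$. This provides at least $(\rho-4\theta-\lambda)D$ in each window, and covers all positions that are not thin.

For $g\ge3$ let $x^g(t)$ be the rate of the servers of $K_g$, averaged over these servers and over $v$. For $g\le2$ let $x^g(t)=1$ and $\Lambda_g=1$. Divide time into \emph{blocks} of length $\Lambda_g$. In each block, consider the thin pieces of $K_g$ that have a window containing the block, in order of nondecreasing $D$. Admit the longest prefix of total width at most $(1+2\theta)\alpha$. Admitted pieces get rate $x^g(t)$ during the block, and the others get rate 0.

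Consider a window of a thin piece with deadline $D$. By \eqref{eq:gap}, whole blocks cover at least $(1-2\theta)D$ of it. Suppose the piece is not admitted in one of these blocks. Then, throughout that block, the pieces of $K_g$ that have deadline at most $D$ and are in a window have total width above $(1+2\theta)\alpha$. Lemma~\ref{lem:thin} applies to the pieces of $K_g$ with deadline at most $D$, with $U=(1+\theta)\alpha$ and $L=D$. Summing over dyadic ranges shows that we may take $\kappa=3Nb=3\theta^6$. So such blocks have total length at most
\[
\frac{3\theta^6\cdot5\alpha\, D}{(\theta\alpha)^2}=15\theta^2D\le\theta D .
\]
In every other whole block the piece gets at least $(\rho-4\theta-\lambda)^+\Lambda_g$. Its service is therefore at least $(\rho-\lambda-7\theta)D$.

Averaging over $v$, the positions that are not thin and the servers use capacity at most 1 together. There are at most $2N$ groups with $g\le2$. So our rates use capacity at most $(1+2\theta)(1+2N\alpha)\le1+5\theta$. By Remark~\ref{rem:convex} we obtain loss $\lambda+12\theta$ for $\bar\T$, and hence $\lambda+14\theta$ for $\T$.
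\qed
\end{proof}

\subsection{A bounded number of processors}\label{sec:games}

In this subsection $\T$ is a system on $M$ processors, with deadlines in $\D$ and densities at least $\theta$. We write the capacity constraint as $\sum_ix_i(t)\le M$.

If $\T$ has a scheduler of loss $0$, then
\begin{equation}\label{eq:nec}
\text{each dyadic range holds at most $2MN$ deadlines, and }\ \sum_i D_i/P_i\le MN.
\end{equation}
(Deadlines are counted with multiplicity.) The first condition follows by releasing the tasks of the range together. The second follows from $\sum_ic_i/P_i\le M$. We reject $\T$ if \eqref{eq:nec} fails.

We need some slack in the periods. Let $\T^-$ be $\T$ with the periods replaced by $P_i'=\max\{D_i,\lceil(1-\theta/2)P_i\rceil\}$.

\begin{lemma}\label{lem:dilate}
If $\T$ has a scheduler of loss $0$, then $\T^-$ has one of loss $\theta$.
\end{lemma}
\begin{proof}
For $o\in\{0,\ldots,N-1\}$, stretch time by inserting an extra slot after each slot $t\equiv o\pmod N$. Releases at distance at least $P'_i$ move to distance at least $P'_i+\lfloor\theta P'_i\rfloor\ge P_i$. Run the given scheduler on the stretched sequence and ignore the inserted slots. The $D_i$ slots that this scheduler regards as the window of a job are slots of its true window, or slots inserted right after these. On average over $o$, at most $\theta D_i$ of them are inserted. Now average the $N$ schedulers.
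\qed
\end{proof}

\paragraph{Clusters.}
Let $R$ be the least power of two with $R\ge2$ and $R\ge100M^3N^4\log R$. Put
\[
\eta=1/R,\qquad Q=R^5,\qquad k=10MN^2\log R.
\]
Fix a \emph{shift} $q\in\{0,\ldots,N-1\}$, and let $L_h=Q^{(h-1)N+q}$ for $h\ge0$. For $h\ge1$, \emph{cluster $h$} consists of the tasks with $QL_{h-1}\le D_i<L_h$. Each task lies in a cluster for all but one value of $q$. For now we ignore the tasks that lie in no cluster. Let $H\le|\T|+1$ be the least positive index with $L_H>\max_iD_i$. By \eqref{eq:nec}, each cluster has at most $k$ tasks. Define
\[
a_h=\frac1H+\sum_{i\text{ in cluster }h}\frac{D_i}{P'_i},\qquad\text{so that}\quad\sum_{h=1}^Ha_h\le3MN .
\]

Level $h$ divides time into \emph{ticks} of length $\tau_h$ and \emph{frames} of length $\phi_h$, both aligned with time 0. It also uses \emph{epochs} of length $E_h$. These lengths are
\[
\tau_h=R^3L_{h-1},\qquad\phi_h=NL_h,\qquad E_h=\lceil R/a_h\rceil\,\phi_h,
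\]
and we also set $\phi_0=NL_0$. Note that $\phi_{h-1}$ divides $\tau_h$, which divides $\phi_h$. Every deadline $D_i$ in cluster $h$ is a multiple of $\tau_h$, and $\tau_h\le\eta^2D_i$. Ticks of level 1 are shorter than a slot, so releases at level $h$ will occur at multiples of $\mu_h=\max(1,\tau_h)$.

Suppose the releases of each task $i$ are at least $P'_i$ apart. Then the windows of cluster $h$ released in an interval of length $T$ have total length at most $a_hT+kL_h$. For an epoch this is at most
\begin{equation}\label{eq:W}
W_h:=2a_hE_h,\qquad\text{where}\quad2R\phi_h\le W_h\le4R\phi_h .
\end{equation}
Our error terms are
\[
\delta_h=2kM\eta\sum_{l=1}^ha_l,\qquad\Delta_h=5MR\phi_h .
\]
The choice of $R$ ensures that, for $1\le h\le H$,
\begin{equation}\label{eq:err}
\delta_h+2\eta\le\theta,\qquad\Delta_{h-1}\le\eta\tau_h .
\end{equation}

\paragraph{Weights.}
Let $\omega$ be a nonempty finite multiset of positive \emph{weights}, and let $\|\omega\|$ be the largest. Think of them as belonging to jobs with long deadlines. If other jobs occupy $u\le M$ processors, the best weighted rate left for these jobs is
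\[
G_\omega(u)=\max\Big\{\sum_l\omega_lz_l:\ 0\le z_l\le1,\ \sum_lz_l\le M-u\Big\}.
\]
If further jobs $j$ have weights $y_j$, then
\begin{equation}\label{eq:split}
G_{\omega\cup y}(u)=\max\Big\{y\cdot x+G_\omega\Big(u+\sum_jx_j\Big):\ 0\le x_j\le1,\ u+\sum_jx_j\le M\Big\}.
\end{equation}

Let $\Pi$ be the set of multisets $\pi$ that have $\|\pi\|=1$ and consist of at most $M$ integer powers of $1+\theta$, each at least $\eta/M$. For $\pi\in\Pi$ we have $0\le G_\pi\le M$. Given any multiset $\omega$ of integer powers of $1+\theta$, obtain $\hat\omega\in\Pi$ by dividing by $\|\omega\|$, keeping the $M$ largest weights, and dropping those below $\eta/M$. Then
\begin{equation}\label{eq:clip}
\|\omega\|\,G_{\hat\omega}(u)\le G_\omega(u)\le\|\omega\|\,(G_{\hat\omega}(u)+\eta).
\end{equation}

\paragraph{The games.}
We define numbers $F_h(\pi)$ for $\pi\in\Pi$, and write $F_h(\omega)=\|\omega\|F_h(\hat\omega)$ for other multisets. The intended meaning of $F_h(\pi)$ is the best long-run average of $G_\pi$ that can be guaranteed while serving clusters $1,\ldots,h$ online.

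Let $F_0(\pi)=G_\pi(0)$. For $h\ge1$, $F_h(\pi)$ is the value of the following game $\Gamma_h(\pi)$ between an \emph{adversary} and a \emph{player}. The game lasts one epoch and has one round per tick. Put $p_i=\theta P_i/4$.
\begin{enumerate}
\item If the tick starts at a multiple $t$ of $\mu_h$, the adversary may release jobs of cluster $h$. Each window must lie within one frame. If task $i$ was last released at time $r$ in this game, then we require $t\ge r+D_i$ and $t\ge\hat r+P_i-p_i$, where $\hat r=p_i\lfloor r/p_i\rfloor$.
\item If no window covers the tick, the tick is \emph{idle}, and its payoff is $F_{h-1}(\pi)$.
\item Otherwise the tick is \emph{busy}. For each job $j$ whose window covers it, the player picks a weight $y_j=(1+\theta)^{\ell_j}$, with $\ell_j$ an integer and $|\ell_j|\le5RN$. The adversary then picks numbers $X_j\in\{0,\theta,2\theta,\ldots,1+\theta\}$ such that
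\[
V:=F_{h-1}(\pi\cup y)-y\cdot X\le M+1 .
\]
Job $j$ is \emph{credited} with $\tau_hX_j$, and the payoff is $V^+$.
\end{enumerate}
The outcome is $-\infty$ if some job $j$ reaches its deadline with total credit below $c_j-5\theta D_j$. Otherwise it is the average payoff. The player maximizes the outcome. We compute the values for $h=1,\ldots,H$ in turn, and reject $\T$ as soon as one of them is $-\infty$.

Rule 1 keeps the releases of task $i$ at least $P'_i$ apart, so the busy ticks last at most $W_h$ in total. The adversary may release nothing, and all payoffs are nonnegative. Hence finite values satisfy
\begin{equation}\label{eq:mono}
0\le F_h(\pi)\le F_{h-1}(\pi)\le M,\qquad E_h\big(F_{h-1}(\pi)-F_h(\pi)\big)\le MW_h .
\end{equation}
The adversary always has a move in Rule 3. Indeed, $F_{h-1}(\pi\cup y)\le G_{\pi\cup y}(0)\le M+\sum_jy_j$, so it can take every $X_j=1+\theta$.

We first turn strategies into schedulers. Call a job sequence \emph{regular} if, for every $h$, the jobs of cluster $h$ are released at multiples of $\mu_h$ and have windows within frames of level $h$, and consecutive releases of task $i$ are at least $\max(D_i,P_i-p_i)$ apart. Such a sequence obeys Rule 1 in every epoch. For a schedule, let $u_h(t)$ denote the total rate of clusters $1,\ldots,h$.

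\begin{lemma}\label{lem:sound}
Suppose all values are finite. For each $h$ and $\pi\in\Pi$ there is an online algorithm $B_h(\pi)$ for clusters $1,\ldots,h$ that can be started at any multiple $t_0$ of $\phi_h$. On regular sequences it has loss $7\theta$ and keeps $u_h\le M$. Moreover, for every multiple $T$ of $\phi_h$,
\[
\int_{t_0}^{t_0+T}G_\pi(u_h(t))\,dt\ge(F_h(\pi)-\delta_h)T-\Delta_h .
\]
\end{lemma}
\begin{proof}
For $h=0$ there is nothing to schedule. For $h\ge1$, the algorithm plays $\Gamma_h(\pi)$ optimally in consecutive epochs starting at $t_0$. The actual releases serve as the adversary's releases.

During each maximal run of idle ticks, it runs a fresh copy of $B_{h-1}(\pi)$. In a busy tick, let $y$ be the player's move and $\omega=\pi\cup y$. The algorithm runs a fresh copy of $B_{h-1}(\hat\omega)$. At each instant, it gives the jobs of cluster $h$ rates that attain the maximum in \eqref{eq:split} for $G_{\pi\cup y}(u_{h-1}(t))$. Restarts are harmless, because no window of a lower cluster crosses a tick boundary.

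At the end of a busy tick, let $\bar x_j$ be the average rate of job $j$ in the tick. The algorithm enters as the adversary's move the least multiple $X_j$ of $\theta$ with $X_j\ge\bar x_j+\theta$. Let $g$ be the average of $G_\pi(u_h)$ over the tick. By \eqref{eq:split}, \eqref{eq:clip}, induction and \eqref{eq:err},
\[
g+y\cdot\bar x\ge F_{h-1}(\omega)-(\delta_{h-1}+\eta)\|\omega\| .
\]
Since $\|\omega\|\le1+\sum_jy_j$ and $\delta_{h-1}+\eta\le\theta$, this gives $g\ge V-\delta_{h-1}-\eta$. As $0\le g\le M$, the move is allowed, and $g\ge V^+-\delta_{h-1}-\eta$. Also $X_j\le\bar x_j+2\theta$, so the service of job $j$ is at least its credit minus $2\theta D_j$. This proves the bound on the loss.

Let $S$ be $\tau_h$ times the sum of the payoffs in $[t_0,t_0+T)$. Let $T_b\le a_hT+kL_h$ be the busy time in this interval. There are at most $1+T_b/\tau_h$ idle runs, and each incurs the term $\Delta_{h-1}\le\eta\tau_h$ once. Therefore the integral is at least
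\[
S-\delta_{h-1}T-2\eta T_b-\eta\tau_h\ \ge\ S-\delta_hT-MR\phi_h .
\]

Each complete epoch contributes at least $E_hF_h(\pi)$ to $S$. An incomplete last epoch, of length $t$, ends at a frame boundary. The adversary could finish it with idle ticks only. So it contributes at least
\[
E_hF_h(\pi)-(E_h-t)F_{h-1}(\pi)\ge tF_h(\pi)-MW_h,
\]
by \eqref{eq:mono}. Thus $S\ge TF_h(\pi)-4MR\phi_h$, and the claim follows.
\qed
\end{proof}

The converse is that no scheduler does much better than the games predict. Let $\sigma$ be a legal job sequence for $\T^-$, and let $t_0\le t_1$ be nonnegative multiples of $\phi_h$. Say that $\sigma$ is \emph{$h$-ready at $t_0$} if no task $i$ of clusters $1,\ldots,h$ has a release after $t_0-P'_i$. Other tasks are unrestricted.

An \emph{$h$-extension} of such a $\sigma$ on $[t_0,t_1)$ is a legal sequence for $\T^-$ obtained by adding releases of tasks $i$ of clusters $1,\ldots,h$, at times in $[t_0,t_1-P'_i]$. It is $h$-ready at $t_1$, so extensions can be concatenated.

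\begin{lemma}\label{lem:complete}
Suppose $\T^-$ has a scheduler $A$ of loss $\theta$. Then $F_h(\pi)$ is finite for every $h$ and $\pi\in\Pi$. Moreover, every $\sigma$ that is $h$-ready at $t_0$ has an $h$-extension on $[t_0,t_1)$ for which the schedule of $A$ satisfies
\[
\int_{t_0}^{t_1}G_\pi(u_h(t))\,dt\le(F_h(\pi)+\delta_h)(t_1-t_0)+\Delta_h .
\]
\end{lemma}
\begin{proof}
The case $h=0$ is trivial. Let $h\ge1$, and write $\tau,E,W$ for $\tau_h,E_h,W_h$. First suppose $t_1=t_0+E$. Let $\gamma$ be the minimum of the integral over the finitely many $h$-extensions of $\sigma$. We give a strategy for the player in $\Gamma_h(\pi)$, played on $[t_0,t_1)$, that guarantees an outcome of at least $\gamma/E-\delta_h$. This shows that $F_h(\pi)$ is finite (take $\sigma$ empty) and that
\begin{equation}\label{eq:epoch}
\gamma\le(F_h(\pi)+\delta_h)E .
\end{equation}

\emph{The strategy.} The player privately builds a sequence $\sigma'$, initially $\sigma$, and simulates $A$ on it. For each job $j$ released in the game, it keeps a number $z_j$, initially 0, that measures how far the credit of $j$ lags behind the simulation. In a busy tick it acts as follows.
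\begin{enumerate}
\item If a run of idle ticks has just ended, it extends $\sigma'$ on that run, using the induction hypothesis with $\pi$.
\item It adds to $\sigma'$ the releases that the adversary has just made.
\item It picks as $y_j$ the largest integer power of $1+\theta$ not exceeding $\exp(Rz_j)$.
\item It extends $\sigma'$ on the tick, using the induction hypothesis with $\hat\omega$, where $\omega=\pi\cup y$. Let $X'_j$ be the average rate that $A$ gives to $j$ in the tick.
\item Once the adversary has picked $X$, it adds $\tau\zeta_j/D_j$ to $z_j$, where $\zeta_j=X'_j-X_j-3\theta$.
\end{enumerate}
Call a release of a task $i$ of cluster $h$ \emph{late} if it occurs after $t_1-P'_i$. Each task has at most one late release in the game. At the end of each frame, the player deletes from $\sigma'$ the late releases of that frame. At the end of the game, it treats a final idle run as in Step 1.

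The sequence $\sigma'$ is always legal for $\T^-$, and it is $(h-1)$-ready whenever we extend it. In the end it is an $h$-extension of $\sigma$. Since $\zeta_j\in[-2,1]$, we always have $z_j\in[-2,1]$. So the weights in Step 3 are allowed.

\emph{One busy tick.} Let $g$ be the average of $G_\pi(u_h)$ over the tick in the simulation. By \eqref{eq:split}, \eqref{eq:clip}, induction and \eqref{eq:err},
\[
g+y\cdot X'\le F_{h-1}(\omega)+(\delta_{h-1}+2\eta)\|\omega\|\le V+y\cdot X+\delta_{h-1}+2\eta+\theta\sum_jy_j .
\]
Give job $j$ the potential $\Phi_j=\eta D_j\exp(Rz_j)$. Recall that $R\tau/D_j\le\eta$, and that $\exp(x)-1\le x+x^2$ for $|x|\le1$. Hence the tick increases $\Phi_j$ by at most
\[
\tau\exp(Rz_j)(\zeta_j+4\eta)\le\tau\exp(Rz_j)(\zeta_j+\theta)\le\tau y_j(\zeta_j+2\theta)=\tau y_j(X'_j-X_j-\theta).
\]
The second inequality uses $y_j\le\exp(Rz_j)\le(1+\theta)y_j$ and $\zeta_j+\theta\le1$. Combining the two displays, we get
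\begin{equation}\label{eq:pot}
\tau g+\Big(\text{increase of }\sum_j\Phi_j\Big)\le\tau(V+\delta_{h-1}+2\eta).
\end{equation}
The initial potentials of all jobs of the game sum to at most $\eta W$.

\emph{Every job gets its credit.} Sum \eqref{eq:pot} over the busy ticks up to any given time, using $g\ge0$ and $V\le M+1$. This gives $\Phi_j\le(M+3)W$ for every $j$. Since $\phi_h/D_j\le NQ^{N-1}$, we obtain from \eqref{eq:W} that
\[
\exp(Rz_j)\le4(M+3)R^2NQ^{N-1}\le Q^N .
\]
So $z_j\le5N(\log R)/R\le\theta$.

The window of $j$ lies in one frame, and nothing is deleted before that frame ends. So the numbers $X'_j$ describe the run of $A$ on a single legal sequence, and $\tau\sum X'_j\ge c_j-\theta D_j$, where the sum is over the ticks of the window. With $z_j\le\theta$ this gives $\tau\sum X_j\ge c_j-5\theta D_j$, as required.

\emph{The payoff.} Because $A$ is online, adding or deleting a release does not affect earlier rates. So the rates of $A$ on the final $\sigma'$ are those observed in Steps 1 and 4, except in the at most $k$ frames in which a release was deleted. These frames contribute at most $kM\phi_h\le kM\eta a_hE$ to the integral.

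On idle runs $u_h=u_{h-1}$, and we use the induction hypothesis. There are at most $1+W/\tau\le2W/\tau$ such runs. On busy ticks we use \eqref{eq:pot}, together with the fact that potentials are positive. If $S$ is $\tau$ times the sum of all payoffs, then
\[
\gamma\le S+\delta_{h-1}E+\frac{2W}{\tau}\Delta_{h-1}+2\eta W+\eta W+kM\eta a_hE .
\]
The last four terms sum to at most $(10+kM)\eta a_hE\le(\delta_h-\delta_{h-1})E$. Hence the outcome $S/E$ is at least $\gamma/E-\delta_h$, which proves \eqref{eq:epoch}.

\emph{General intervals.} Apply \eqref{eq:epoch} to as many consecutive epochs as fit into $[t_0,t_1)$. On the remainder, of length $t<E$, use the induction hypothesis and release no job of cluster $h$. By \eqref{eq:mono}, the remainder contributes at most
\[
(F_{h-1}(\pi)+\delta_{h-1})t+\Delta_{h-1}\le(F_h(\pi)+\delta_h)t+MW+\Delta_{h-1},
\]
and $MW+\Delta_{h-1}\le\Delta_h$.
\qed
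\end{proof}

\begin{theorem}\label{thm:bounded}
Let $\T$ be a system on $M$ processors with deadlines in $\D$ and densities at least $\theta$. In time $2^{\poly(MN)}\poly(|\T|)$ one can either establish that $\T$ has no scheduler of loss $0$, or construct a scheduler of loss $13\theta$. The scheduler computes each slot within the same time bound.
\end{theorem}
\begin{proof}
Check \eqref{eq:nec}, and solve the games for all $N$ shifts $q$. By Lemmas~\ref{lem:dilate} and~\ref{lem:complete}, any rejection is correct. Suppose there is none.

For each pair $q,q'\in\{0,\ldots,N-1\}$, run the algorithm $B_H(\{1\})$ of shift $q$ on a clock that is ahead of the true time by $o=q'(L_1+\cdots+L_H)$. Ignore tasks that lie in no cluster. Postpone each release of cluster $h$ to the first multiple of $\mu_h$, on this clock, that is not earlier. Discard the job if its postponed window does not lie within a frame of level $h$.

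The postponement is zero if $\mu_h=1$, and otherwise it is less than $\tau_h\le p_i$. Also, $D_i$ is a multiple of $\mu_h$. So the resulting sequence is regular. A job that is kept has loss at most $8\theta$, even when we omit the service given after its true deadline.

Fix $q$ and a job of cluster $h$ released at time $r$. Modulo $\phi_h$ we have $o\equiv q'L$, where $L=L_1+\cdots+L_h\in[L_h,2L_h)$. The job is discarded only if the open interval $(r+q'L,\,r+q'L+2L_h)$ contains a multiple of $\phi_h$. As $q'$ varies, these intervals together contain at most two such multiples, and each multiple lies in at most two intervals. So the job is discarded for at most four values of $q'$. Its task is ignored for one value of $q$. The average of the $N^2$ schedulers therefore has loss at most $8\theta+4\theta+\theta=13\theta$.

It remains to bound the running time. We have $R=\poly(MN)$, and $|\Pi|\le2^{\poly(MN)}$. A position of $\Gamma_h(\pi)$ between rounds consists of the following:
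\begin{itemize}
\item the number of the tick, which takes at most $(RH+1)NQ^N$ values;
\item for each task with an open window, the age and credit of its job, which take $O(NQ^{2N})$ values;
\item for each task, the number $\hat r$, if it is within $P_i$ of the current time. Given the tick, this takes $O(N)$ values.
\end{itemize}
There are at most $k$ tasks. So there are $H\cdot2^{\poly(MN)}$ positions, with $2^{\poly(MN)}$ moves in each round. Backward induction computes the value and an optimal positional strategy. The common denominator of the values gains $\poly(MN)+O(\log H)$ bits per level, so all numbers have polynomial size.

At run time, $B_H(\{1\})$ stores the clock modulo $\phi_H$. For each level it also stores one game position, the current weights, and the service given in the current tick. Its state at clock time $o$ is immediate, since nothing has been released before then. For integer $u$ the maximum in \eqref{eq:split} is attained by a 0--1 vector. So all its rates can be taken in $\{0,1\}$, and they change at most $Q^N$ times per slot.
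\qed
\end{proof}

\subsection{The approximation scheme}

\begin{theorem}\label{thm:main}
Given a constrained-deadline sporadic task system $\T$, a number $m$ of processors and $\eps>0$, one can compute in time $2^{\poly(1/\eps)}\poly(|\T|)$ a speed $s\le(1+\eps)s^*(\T,m)$ and an online scheduler that is correct at speed $s$. The scheduler computes each slot within the same time bound, regardless of the length of the history.
\end{theorem}
\begin{proof}
It suffices to achieve the factor $1+O(\eps)$ for $\eps\le1/8$ the reciprocal of an integer. Let $s_0=\max_iC_i/D_i$. Then $s_0\le s^*\le ns_0$, where the upper bound follows by giving every job rate $1/n$. Let $N$ be the least power of two with $N\ge27/\eps^3$.

To \emph{test} a speed $\bar s\ge s_0$, form the weighted system with widths $1/m$ and demands $C_i/\bar s$. Apply to it the construction of Lemma~\ref{lem:light}, then that of Theorem~\ref{thm:reduce}, and then the algorithm of Theorem~\ref{thm:bounded} with $M=N^8$.

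If $\bar s>s^*$, then all three systems have schedulers of loss $0$, so the test does not reject. If the test does not reject, it produces a scheduler of loss $13\theta$ for the last system. Theorem~\ref{thm:reduce}(b) turns this into a scheduler of loss $27\theta\le\eps^3$ for the middle system. Lemma~\ref{lem:light}(b) then gives a scheduler for $\T$ that is correct at speed $\bar s/(1-5\eps)$.

Test $\bar s=s_0(1+\eps)^l$ for $l=0,1,\ldots$, and stop at the first success. This takes $O(1+\eps^{-1}\log n)$ tests and ends with $\bar s\le(1+\eps)s^*$.
\qed
\end{proof}

\begin{corollary}
Within the same time bound, one can either prove that $\T$ is not online feasible on $m$ unit-speed processors, or construct an online scheduler for $\T$ on $m$ processors of speed $1+\eps$.
\end{corollary}
\begin{proof}
If the speed $s$ of Theorem~\ref{thm:main} exceeds $1+\eps$, then $s^*>1$.
\qed
\end{proof}

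\section{Continuous versus discrete release times}\label{sec:real}

Now allow releases at arbitrary nonnegative real times. A scheduler chooses measurable rates, and its rates at time $t$ may depend on the releases up to time $t$. Let $s^*_{\mathbb R}(\T,m)$ be the online speed in this model.

\begin{theorem}\label{thm:real}
Theorem~\ref{thm:main} also holds for real release times, with $s^*_{\mathbb R}$ in place of $s^*$.
\end{theorem}
\begin{proof}
Let $Z=\lceil1/\eps\rceil+1$. Let $\T_Z$ have the tasks $(ZC_i,ZD_i-1,ZP_i)$, with integer release times.

A scheduler for $\T_Z$ handles $\T$ with real releases at the same speed. To see this, scale time by $Z$ and round each release up to an integer. Releases of task $i$ stay at least $ZP_i$ apart, and each new window lies inside the old one.

Conversely, take a scheduler that is correct at speed $s$ for $\T$ with real releases, and scale time by $Z-1$. It gives service $(Z-1)C_i/s$ within $(Z-1)D_i\le ZD_i-1$ time units, whenever releases of task $i$ are at least $(Z-1)P_i$ apart. So it is correct for $\T_Z$ at speed $sZ/(Z-1)$. When all releases are integers, its rates in a slot are determined at the start of the slot.

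Hence $s^*_{\mathbb R}(\T,m)\le s^*(\T_Z,m)\le(1+\eps)s^*_{\mathbb R}(\T,m)$. Apply Theorem~\ref{thm:main} to $\T_Z$ and rescale $\eps$.
\qed
\end{proof}

\section{Conclusion}\label{sec:concl}

For constrained-deadline sporadic tasks on identical processors, the best online scheduler can be approximated arbitrarily well in polynomial time. The result is theoretical: the dependence on $\eps$ is very large, and we have not tried to limit preemptions. It is natural to ask whether time polynomial in $1/\eps$ is possible. Two further questions are whether the scheme extends to deadlines larger than periods, and whether it extends to processors of different speeds.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:light}(a)}\label{app:light}

Let $A$ be a scheduler of loss $0$ for $\T$. We meet the demands of $\T^\eps$, as they are before the division by $1+4\eps$, with capacity $1+4\eps$. Dividing the rates by $1+4\eps$ then proves the claim. The \emph{work} of a job is its width times its demand. It is the same in the two systems.

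Simulate $A$ on the given releases, and copy its rates for the tasks that are not light. Let $f(t)\le1$ be the capacity that $A$ spends on light tasks, with $f(t)=0$ for $t<0$. Distribute the capacity $f(t)+4\eps$ among the unfinished modified light jobs in EDF order. Each job gets rate 1 while capacity remains, and one job may get a fractional rate.

Suppose a deadline is missed. Let $d$ be the earliest missed deadline, and let $r$ be the release time of a job that misses it. Consider only light jobs with absolute deadline at most $d$; the others do not affect them. Call a time \emph{slack} if these jobs do not exhaust the capacity $f(t)+4\eps$. At such a time, each of them that is released and unfinished runs at rate 1. Let $S(t,t')$ be the amount of slack time in $[t,t')$. Then $S(r,d)<\eps^2(d-r)$. Let $t_0\in[0,r]$ be the smallest time with $S(t_0,d)\le\eps(d-t_0)$, and put $L=d-t_0$.

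Consider a job that is released at $r'<t_0$ and unfinished at $t_0$. Minimality of $t_0$ gives $S(r',t_0)>\eps(t_0-r')$. Since the job is unfinished, $S(r',t_0)<\eps^2(d-r')$. Hence $t_0-r'<\eps(L+t_0-r')$, and so $t_0-r'<2\eps L$.

Thus all the work done in $[t_0,d)$ belongs to jobs whose windows lie in $[t_0-2\eps L,d)$. Since $A$ completes these jobs, that work is at most $\int_{t_0}^df(t)\,dt+2\eps L$. But the capacity is exhausted at all times that are not slack. So the work done is at least
\[
\int_{t_0}^d(f(t)+4\eps)\,dt-(1+4\eps)\eps L>\int_{t_0}^df(t)\,dt+2\eps L,
\]
a contradiction.
\qed

\subsection{Proof of Lemma~\ref{lem:thin}}\label{app:thin}

Number the tasks so that $D_1\ge D_2\ge\cdots$. Put $a_l=D_l/P_l$ and $f_l=\sum_{i\le l}w_i(\chi_i-a_i)$, with $f_0=0$. It suffices to bound $\int_I(f_l^+)^2$ for the last index $l$. We have pointwise
\begin{equation}\label{eq:step}
(f_l^+)^2\le(f_{l-1}^+)^2+2w_lf_{l-1}^+(\chi_l-a_l)+w_l^2(\chi_l-a_l)^2 .
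\end{equation}

Any interval of length $P_l$ contains at most $D_l$ time units of windows of task $l$. Hence $\int_J(\chi_l-a_l)\le D_l$ for every interval $J$.

At most $\nu_i:=2+L/P_i$ windows of task $i$ meet $I$. On $I$, the function $f_{l-1}^+$ is a nonnegative step function. Its initial value plus the sum of its upward jumps is at most $\sum_{i<l}w_i\nu_i$. Slicing it into level sets writes it as a nonnegative combination of indicators of intervals, with coefficients summing to at most this amount. Therefore
\[
\int_If_{l-1}^+(\chi_l-a_l)\le D_l\sum_{i<l}w_i\nu_i .
\]
Integrated over $I$ and summed over $l$, the middle terms of \eqref{eq:step} thus contribute at most
\[
2\sum_iw_i\nu_i\sum_{l>i}w_lD_l\le2\kappa\sum_iw_i\nu_iD_i\le2\kappa(2\kappa+U)L .
\]

For the last terms, note that $w_l\le\kappa$ and $\int_I(\chi_l-a_l)^2\le\int_I(\chi_l+a_l)\le2a_lL+D_l$. They contribute at most $\kappa(2U+\kappa)L$. The total is at most $\kappa(4U+5\kappa)L$.
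\qed

\end{document}
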